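# A SHORT PROOF OF THE OKA PRINCIPLE FOR SUBELLIPTIC SUBMERSIONS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This paper gives a short proof of the parametric Oka principle for sections of subelliptic submersions over Stein manifolds (Theorem 1.1), a result of F. Forstnerič [F1]. We deduce it from an approximation theorem (Theorem 1.2): if the base is embedded in $\mathbb C^N$, then every continuous section is approximated by the diagonal $x\mapsto F(x,x)$ of a continuous family $F(y,\cdot)$, $y\in\mathbb C^N$, of global holomorphic sections. The homotopy $F(tx,x)$ joins this diagonal to the holomorphic section $F(0,\cdot)$.

Let us recall the history. K. Oka [O] treated principal $\mathbb C^*$-bundles in 1939, and H. Grauert [Gr] treated bundles with homogeneous fibers. In 1989 M. Gromov [G2] passed to submersions which have dominating sprays over small open subsets of the base. Forstnerič and J. Prezelj supplied detailed proofs [FP1, FP2, FP3], and [F1] showed that finitely many jointly dominating sprays suffice. See [F2, Chapter 6] for an exposition and [K] for a further weakening of the hypothesis.

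The known proofs have an analytic and a topological part. The first consists of a homotopy Runge theorem and a gluing lemma based on estimates for the $\bar\partial$-equation. For fiber bundles the second can be done by Morse theory [HL, FP1], but that argument uses local triviality. For submersions one covers the base by Cartan strings and keeps track of local sections, homotopies between them, homotopies between these homotopies, and so on. These are the *complexes* and *prisms* of [FP2]. The most economical treatment known to us is L. Studer's homotopy theorem for sheaves [St], whose proof still proceeds by complexes.

We replace the whole topological part by one observation. Choose a holomorphic section $F(y,\cdot)$ on a small ball around each point $y$, depending continuously on $y$, and *enlarge all the balls at once* by attaching small caps. To attach a cap one needs a homotopy, along the base of the cap, to a section which extends over the cap. Such a homotopy is already present in the family: *move the center $y$ towards the cap*. Every step is an approximation, so no homotopy has to be remembered.

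The analytic part also becomes simpler. We expand functions in series of exponentials and split the series term by term, so no $\bar\partial$-estimates are needed. We do not use composed spray bundles, or Grauert's theorem, which [F1] needs in order to linearize them. From Stein theory we quote only the embedding theorem, Cartan's Theorems A and B, the Oka–Weil theorem and Siu's theorem on Stein neighborhoods.

Several ideas are borrowed. Families of germs along the diagonal occur in Gromov's theory of flexible sheaves [G1, 2.2.1], and attaching small convex pieces is familiar from [HL] and [F2]. Theorem 3.1 is a version of Gromov's homotopy Runge theorem, proved one small step at a time as in [KLS]. The scheme of approximating a local spray and then solving a nonlinear Cousin problem comes from [G2] and [FP1]. Termwise splitting is modeled on Wiener–Hopf factorization in the Wiener algebra.

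## 1. The results.

Manifolds are second countable and finite dimensional. Let $h\colon Z\to X$ be a holomorphic submersion and $VT=\ker dh$ its vertical tangent bundle. We fix a complete metric $d$ inducing the topology of $Z$.

**Definition 1** [G2]. A **spray** over an open set $U\subset X$ consists of a holomorphic vector bundle $E\to h^{-1}(U)$ and a holomorphic map $s\colon E\to Z$ with $s(0_z)=z$ and $h(s(E_z))=\{h(z)\}$ for all $z\in h^{-1}(U)$.

**Definition 2** [F1]. We call $U$ a **spray set** if there are finitely many sprays $(E_j,s_j)$ over $U$ with
$$\sum_j (ds_j)_{0_z}(E_{j,z})=VT_z,\qquad z\in h^{-1}(U). \tag{1.1}$$
The submersion is **subelliptic** if spray sets cover $X$.

**1.1 Theorem** [F1]. *Let $X$ be a Stein manifold and $h\colon Z\to X$ a surjective subelliptic submersion. Give the spaces of holomorphic and of continuous sections the compact-open topology. Then $\Gamma_{\rm holo}(X;Z)\hookrightarrow\Gamma_{\rm cont}(X;Z)$ is a weak homotopy equivalence.*

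By the embedding theorem we assume from now on that $X$ is a closed complex submanifold of $\mathbb C^N$.

**1.2 Theorem.** *Let $h$ be subelliptic, $P$ a compact metric space and $Q\subset P$ a closed subset. Let $f\colon P\times X\to Z$ be a continuous map such that $f(p,\cdot)$ is a section for every $p$, and is holomorphic for all $p$ in a neighborhood of $Q$. For every continuous function $\epsilon>0$ on $P\times X$ there is a continuous map $F\colon P\times\mathbb C^N\times X\to Z$ such that*

(a) *$F(p,y,\cdot)$ is a holomorphic section for all $(p,y)$;*

(b) *$F(p,y,\cdot)=f(p,\cdot)$ for $p\in Q$ and all $y$;*

(c) *$d\bigl(F(p,x,x),f(p,x)\bigr)<\epsilon(p,x)$ on $P\times X$.*

*Proof of Theorem 1.1.* Let $P$ be the closed unit ball of $\mathbb R^n$, $n\ge0$, and $Q=\partial P$. It suffices to deform any map $f\colon(P,Q)\to(\Gamma_{\rm cont},\Gamma_{\rm holo})$, keeping it fixed on $Q$, to a map into $\Gamma_{\rm holo}$. After pushing a collar of $Q$ into $Q$ we may apply Theorem 1.2.

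Choose a Riemannian metric on $Z$. The exponential maps of the fibers of $h$ identify a neighborhood of the zero section of $VT$ with a neighborhood of the diagonal in $Z\times_XZ$. Hence, if the function $\epsilon$ is small enough, short geodesics in the fibers deform $f(p,x)$ to $F(p,x,x)$. Continue with
$$F(p,tx,x),\qquad t \text{ going from } 1 \text{ to } 0 .$$
Both homotopies are fixed on $Q$ by (b), and the final sections $F(p,0,\cdot)$ are holomorphic by (a). ♠

The proof also gives approximation on holomorphically convex compact sets (see the final remark). We do not treat interpolation on subvarieties, which [F1] mentions as a supplement to Theorem 1.1.

**Outline of the paper.** Section 2 constructs local sprays. Section 3 contains the Runge theorem, the only place where the sprays of Definition 2 enter. Section 4 shows how to attach one cap. In Section 5 we enlarge the balls and prove Theorem 1.2.

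## 2. Families of sections and local sprays.

We use the following classical facts about a holomorphic vector bundle $E$ on a Stein manifold $V$ (see [H], [F2]).

**(A)** The global holomorphic sections of $E$ span every fiber.

**(B)** Holomorphic sections of $E$ over a closed complex submanifold extend to $V$. Every surjective holomorphic bundle map onto $E$ has a holomorphic right inverse.

**(OW)** A holomorphic section near a compact $\mathcal O(V)$-convex set is a uniform limit, on that set, of global holomorphic sections.

Siu's theorem [Si] says that a Stein submanifold of a complex manifold has a basis of open Stein neighborhoods. Together with (B) it gives:

**(E)** Let $g$ be a holomorphic section of $h$ over a Stein open set $V\subset X$, and $E$ a holomorphic vector bundle near $g(V)$. Every holomorphic section of $g^*E$ has the form $e\circ g$, where $e$ is a holomorphic section of $E$ over a neighborhood of $g(V)$ in $Z$.

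In Sections 2–4 a parameter $q$ ranges over a compact metric space $\Pi$. A map is **partially holomorphic** if it is continuous and, for fixed $q$, holomorphic in the other variables. A **family** is a partially holomorphic map $F$ from an open subset of $\Pi\times X$ to $Z$ with $h(F(q,x))=x$. We often omit the arguments $(q,x)$.

For $K\subset\Pi\times\mathbb C^N$, the words *on $K$* and *near $K$* refer to $K\cap(\Pi\times X)$ and its neighborhoods in $\Pi\times X$. A **homotopy near $K$** is a collection of families $F_t$, $t\in[0,1]$, defined on one such neighborhood and jointly continuous.

**Definition 3.** A **block** is a compact set $K\subset\Pi\times\mathbb C^N$ whose slices $K_q=\{x\colon(q,x)\in K\}$ are convex or empty. It is **small** if each $K_q\cap X$ lies in a spray set.

Each $K_q\cap X$ has a basis of Stein neighborhoods $V$ in $X$, and is $\mathcal O(V)$-convex in each of them. By compactness, an open condition which holds on $\{q_0\}\times K_{q_0}$ holds on $\{q\}\times K_q$ for all $q$ near $q_0$. Thus partially holomorphic sections of a vector bundle, constructed near each slice separately, can be patched by a partition of unity on $\Pi$. This preserves partial holomorphy and all fiberwise convex conditions.

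Let $\Omega\subset Z$ be open, and let $\varphi$ be a holomorphic map from a neighborhood of $\Omega\times\{0\}$ in $\Omega\times\mathbb C$ to $Z$, with $\varphi(z,0)=z$ and $h(\varphi(z,t))=h(z)$. Given a continuous function $\chi\colon\Pi\to[0,1]$, define the **move**
$$m(q,z,t)=\varphi(z,\chi(q)t)\quad(q\in\operatorname{supp}\chi),\qquad m(q,z,t)=z\quad(q\notin\operatorname{supp}\chi).$$
It is partially holomorphic on the open set where these formulas make sense. For a family $F$, moves $m_1,\dots,m_k$ and $w\in\mathbb C^k$, put
$$G_0=F,\qquad G_j(q,x,w)=m_j\bigl(q,G_{j-1}(q,x,w),w_j\bigr),\qquad G=G_k. \tag{2.1}$$
Then $G|_{w=0}=F$ and $h(G(q,x,w))=x$.

**2.1 Lemma.** *Let $F$ be a family near a block $K$. There are moves such that $G$ is defined near $K\times\{0\}$ and $D=\partial_wG|_{w=0}\colon\mathbb C^k\to F^*VT$ is surjective on $K$.*

*If $K$ lies in a small block $B$, the moves can be chosen with $\varphi_j(z,t)=s_j(t\,e_j(z))$. Here $(E_j,s_j)$ is a spray over an open set which contains $B_q\cap X$ for all $q\in\operatorname{supp}\chi_j$, and $e_j$ is a holomorphic section of $E_j$ over $\Omega_j$.*

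*Proof.* Fix $q_0$. By (A) and (E), finitely many vertical holomorphic vector fields span $VT$ on a neighborhood $\Omega$ of $F(q_0,K_{q_0}\cap X)$. Take their local flows as the maps $\varphi$. For the second assertion, choose a spray set $U\supset B_{q_0}\cap X$ and take instead finitely many sections $e$ spanning each of its spray bundles on such a neighborhood $\Omega$. By (1.1), the vectors $\partial_t s(te(z))|_{t=0}$ span $VT_z$.

For $q$ in a neighborhood of $q_0$ we have $F(q,K_q\cap X)\subset\Omega$, and in the second case also $B_q\cap X\subset U$. Take a finite partition of unity subordinate to such neighborhoods, and pair each of its functions $\chi$ with each $\varphi$ in the corresponding list. Since $\partial_{w_j}G|_{w=0}=\chi_j\,\partial_t\varphi_j(F,0)$, the map $D$ is onto. ♠

**2.2 Lemma.** *For $G$ as in Lemma 2.1 there is a partially holomorphic map $\Lambda(q,w,z)\in\mathbb C^k$, defined in a neighborhood of $\{(q,0,F(q,x))\colon x\in K_q\cap X\}$ in $\Pi\times\mathbb C^k\times Z$, such that*
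$$G\bigl(q,h(z),\Lambda(q,w,z)\bigr)=z,\qquad \Lambda\bigl(q,w,G(q,x,w)\bigr)=w. \tag{2.2}$$
*The first identity holds on the domain of $\Lambda$, the second near $K\times\{0\}$.*

*Proof.* By (B), $D(q_0,\cdot)$ has a holomorphic right inverse near $K_{q_0}\cap X$. By (E) it has the form $R_0(F(q_0,\cdot))$ for a local holomorphic section $R_0$ of $\operatorname{Hom}(VT,\mathbb C^k)$. Then $R_0(F)\,(DR_0(F))^{-1}$ is a right inverse of $D$ near $\{q_0\}\times K_{q_0}$. Patching gives a partially holomorphic right inverse $R$ near $K$.

Consider the map
$$(q,x,w,v)\mapsto\bigl(q,w,G(q,x,w+R(q,x)v)\bigr),\qquad v\in VT_{F(q,x)}.$$
On the compact set given by $x\in K_q\cap X$, $w=0$, $v=0$, it is injective and its differential in $(x,w,v)$ is invertible. By the inverse function theorem with a continuous parameter, it maps a neighborhood of this set homeomorphically onto an open set, with partially holomorphic inverse. Let $\Lambda$ be $w+Rv$ composed with this inverse. ♠

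## 3. The Oka–Weil theorem for families.

Let $C\subset B$ be blocks. A family near $C$ is **approximable** if it is a uniform limit on $C$ of families defined near $B$.

**3.1 Theorem.** *Let $B$ be small and let $F_t$ be a homotopy near $C$. If $F_0$ is approximable, then so is $F_1$.*

*Proof.* The set of $t$ for which $F_t$ is approximable is closed. We show that it is open. Suppose that $F=F_{t_0}$ is approximable, and construct $G$ and $\Lambda$ for $K=C$, using the second part of Lemma 2.1. For $t$ close to $t_0$ the map $\xi=\Lambda(q,0,F_t)$ is defined near $C$, and $G(\xi)=F_t$. The families $F^j=G_j(\xi)$ lead from $F^0=F$ to $F^k=F_t$. It suffices to show that $F^j$ is approximable if $F^{j-1}$ is.

Over $\Pi_j=\operatorname{supp}\chi_j$ we have
$$F^j=s_j\bigl(\chi_j\,\xi_j\,e_j(F^{j-1})\bigr),$$
and elsewhere $F^j=F^{j-1}$. Let $H$ be a family near $B$ which is close to $F^{j-1}$ on $C$. Over $\Pi_j$, the bundle $H^*E_j$ is defined near $B$, its section $\sigma=\xi_je_j(H)$ is defined near $C$, and $s_j(\chi_j\sigma)$ is close to $F^j$ on $C$.

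Fix $q_0\in\Pi_j$. Apply (OW) on a Stein neighborhood of $B_{q_0}\cap X$, and then (E). This gives a holomorphic section $e$ of $E_j$ near $H(q_0,B_{q_0}\cap X)$ such that $e(H)$ approximates $\sigma$ on the slice $C_{q_0}$, and hence on nearby slices. Patching over $\Pi_j$ gives a partially holomorphic section $\sigma'$ of $H^*E_j$ near $B$ which is as close to $\sigma$ on $C$ as we wish.

The family equal to $s_j(\chi_j\sigma')$ over $\Pi_j$ and to $H$ elsewhere is defined near $B$ and approximates $F^j$ on $C$. ♠

Sprays pull back to the submersion $Z\times\mathbb C^k\to X\times\mathbb C^k$. Thus Theorem 3.1 also applies to maps such as $G(q,x,w)$, with $C$ and $B$ multiplied by a closed polydisc.

## 4. Gluing by exponential series.

Let $\rho,\lambda\colon\Pi\times\mathbb C^N\to\mathbb R$ be continuous. Assume that $\rho$ is convex in $x$, that $\lambda$ is real affine in $x$, and that $\{\rho\le1\}$ is compact. Consider the blocks
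$$M=\{\rho\le0\},\qquad A=M\cap\{\lambda\le0\},\qquad B=M\cap\{\lambda\ge0\},\qquad C=A\cap B.$$

**4.1 Theorem.** *Assume that $B$ is small, and let $O\subset\Pi$ be an open set containing its projection. Let $F$ be a family near $A$ which is homotopic near $C$ to a family defined near $B$. For every $\epsilon>0$ there is a family $\tilde F$ near $M$ such that $d(\tilde F,F)<\epsilon$ on $A$ and $\tilde F(q,\cdot)=F(q,\cdot)$ for $q\notin O$.*

The proof uses the following norm. For a block $K$ and a function $u$ on $K\cap(\Pi\times X)$, set
$$\|u\|_K=\inf\sum_j\max_{(q,x)\in K}\bigl|v_j(q)e^{a_j\cdot x}\bigr| .$$
The infimum is over all representations $u=\sum_jv_j(q)e^{a_j\cdot x}$ with $v_j\in\mathcal C(\Pi)$ and $a_j\in\mathbb C^N$. The maxima are taken over all of $K$, including the points with $x\notin X$.

This norm dominates the supremum norm, is submultiplicative and countably subadditive, and does not increase under restriction to a smaller block. A function of finite norm is continuous, and partially holomorphic in the interior of $K$. For vector valued functions we take the largest norm of a component.

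**4.2 Lemma.** *Let $K$ be a block and $U$ an open neighborhood of $K\cap(\Pi\times X)$ in $\Pi\times X$. There is a constant $b$ such that $\|u\|_K\le b\sup_U|u|$ for all bounded partially holomorphic functions $u$ on $U$.*

*Proof.* By a partition of unity it suffices to estimate $\theta(q)u$, where $0\le\theta\le1$ is supported in a small compact set $\Pi'\subset\Pi$. We may assume that there are bounded convex open sets $\Omega_0\Subset\Omega_1\Subset\Omega_2\subset\mathbb C^N$ with $K_q\subset\Omega_0$ for $q\in\Pi'$ and $\Pi'\times(\overline\Omega_2\cap X)\subset U$.

Identify $\mathbb C^N$ with $\mathbb R^{2N}$. Define $\iota\colon\mathbb C^N\to(\mathbb C^*)^{2N}$ and $\operatorname{Log}\colon(\mathbb C^*)^{2N}\to\mathbb R^{2N}$ by
$$\iota(x)=(e^{x_1},e^{-ix_1},\dots,e^{x_N},e^{-ix_N}),\qquad \operatorname{Log}\zeta=(\log|\zeta_1|,\dots,\log|\zeta_{2N}|).$$
Since $\operatorname{Log}\circ\iota$ is the identity, $\iota$ is a proper holomorphic embedding. The Reinhardt domains $\mathcal D_i=\operatorname{Log}^{-1}(\Omega_i)$ are logarithmically convex, hence Stein.

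By (B), every $g\in H^\infty(X\cap\Omega_2)$ extends through $\iota$ to $\mathcal D_2$. Among the holomorphic functions $\Phi\in L^2(\mathcal D_1)$ with $\Phi\circ\iota=g$ on $X\cap\Omega_1$, let $Tg$ be the one of least norm. The operator $T$ is linear and has closed graph, so it is bounded. Write $Tg=\sum_{m\in\mathbb Z^{2N}}\ell_m(g)\zeta^m$. Cauchy's estimates give constants $b',\gamma>0$ with
$$|\ell_m(g)|\,\sup_{\mathcal D_0}|\zeta^m|\le b'e^{-\gamma|m|}\sup|g| .$$
Each $\zeta^m\circ\iota$ is an exponential $e^{a_m\cdot x}$, and $q\mapsto u(q,\cdot)$ is a continuous map $\Pi'\to H^\infty(X\cap\Omega_2)$. The representation
$$\theta u=\sum_m\theta(q)\,\ell_m(u(q,\cdot))\,e^{a_m\cdot x}$$
gives the estimate. ♠

**4.3 Lemma.** *Let $A$, $B$ and $A\cup B$ be any blocks, let $C=A\cap B$, and let $O\subset\Pi$ be an open set containing the projection of $C$. If $\|u\|_C<\infty$, then $u=u_A-u_B$ on $C$, where*
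$$\|u_A\|_A\le2\|u\|_C,\qquad\|u_B\|_B\le2\|u\|_C,\qquad u_A=0\ \text{ for } q\notin O.$$

*Proof.* Assume $u\ne0$. Choose a representation of $u$, and numbers $\mu_j$ strictly larger than the maxima of its terms on $C$, with $\sum\mu_j\le2\|u\|_C$. It suffices to split one term $g=v(q)e^{a\cdot x}$, with $|g|<\mu$ on $C$, into terms bounded by $\mu$ on $A$ and on $B$ respectively. After multiplying by a cutoff function we may assume that $v=0$ outside $O$.

We claim that the open sets
$$O_A=\{q\colon|g(q,\cdot)|<\mu\text{ on }A_q\},\qquad O_B=\{q\colon|g(q,\cdot)|<\mu\text{ on }B_q\}$$
cover $\Pi$. Otherwise, for some $q$, we have $|g|\ge\mu$ at a point of $A_q$ and at a point of $B_q$. Since $\log|g|$ is affine in $x$, we have $|g|\ge\mu$ on the segment joining these points. This segment lies in $A_q\cup B_q$ and is connected, so it meets $C_q$, a contradiction.

If $\theta,1-\theta$ is a partition of unity subordinate to $O_A,O_B$, then $g=\theta g-(\theta-1)g$ is the required splitting. ♠

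*Proof of Theorem 4.1.* For small $\delta>0$ consider the blocks
$$A^\delta=\{\rho\le\delta,\ \lambda\le\delta\},\qquad B^\delta=\{\rho\le\delta,\ \lambda\ge-\delta\},\qquad C^\delta=A^\delta\cap B^\delta.$$
They decrease to $A,B,C$ as $\delta\to0$. Let $G,\Lambda$ be given by Lemmas 2.1 and 2.2 for $F$ and $K=A$, and let $\Delta\subset\mathbb C^k$ be the closed polydisc of radius $2$. After rescaling $w$ and fixing a small $\delta$ we have:

(i) $G$ is defined and the second identity in (2.2) holds near $A^{2\delta}\times\Delta$, and $d(G,F)<\epsilon$ on $A\times\Delta$;

(ii) $B^{2\delta}$ is small and projects into $O$;

(iii) $F$ is homotopic near $C^{2\delta}$ to a family defined near $B^{2\delta}$.

**Step 1 (approximation).** The homotopy $G(q,x,tw)$ joins $G$ to $F$. By (iii) and Theorem 3.1, $G$ is therefore a uniform limit on $C^{2\delta}\times\Delta$ of families $G'$ defined near $B^{2\delta}\times\Delta$. For $G'$ close to $G$ set
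$$c(q,x,w)=\Lambda\bigl(q,w,G'(q,x,w)\bigr)-w.$$
By (2.2),
$$G(w+c(w))=G'(w)\quad\text{on } C^{2\delta}\times\Delta, \tag{4.1}$$
and the supremum $\eta$ of $|c|$ on this set can be made arbitrarily small.

Expand $c=\sum_\kappa c_\kappa(q,x)w^\kappa$, and write $\|\cdot\|$ for $\|\cdot\|_{C^\delta}$. Cauchy's estimates and Lemma 4.2 give $\|c_\kappa\|\le b\,\eta\,2^{-|\kappa|}$, with $b$ independent of $G'$. We can therefore fix $G'$ so that $\|c_0\|\le\frac14$ and $\sum_\kappa|\kappa|\,\|c_\kappa\|\le\frac14$. Then
$$\|c(\beta)-c(\beta')\|\le\tfrac14\|\beta-\beta'\|\qquad\text{if }\ \|\beta\|,\|\beta'\|\le1. \tag{4.2}$$

**Step 2 (gluing).** We construct $\mathbb C^k$-valued maps $\alpha_n$ on $A^\delta$ and $\beta_n$ on $B^\delta$, starting from $\alpha_0=\beta_0=0$. Put
$$u_n=\beta_n+c(\beta_n)-\alpha_n\quad\text{on } C^\delta.$$
Split $u_n=u_{n,A}-u_{n,B}$ by Lemma 4.3, applied to $A^\delta$ and $B^\delta$, and set
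$$\alpha_{n+1}=\alpha_n+u_{n,A},\qquad\beta_{n+1}=\beta_n+u_{n,B}.$$
Then $u_{n+1}=c(\beta_{n+1})-c(\beta_n)$. Induction using (4.2) gives
$$\|u_n\|\le2^{-n-2},\qquad\|\alpha_n\|_{A^\delta}\le1-2^{-n},\qquad\|\beta_n\|_{B^\delta}\le1-2^{-n}.$$
Hence $\alpha_n$ and $\beta_n$ converge uniformly to maps $\alpha,\beta$ with values in $\Delta$. These satisfy $\alpha=\beta+c(\beta)$ on $C^\delta$, and $\alpha=0$ for $q\notin O$.

By (4.1), the families $G(\alpha)$ on $\{\rho<\delta,\ \lambda<\delta\}$ and $G'(\beta)$ on $\{\rho<\delta,\ \lambda>-\delta\}$ agree on the overlap. They define $\tilde F$ near $M$. By (i) we have $d(\tilde F,F)<\epsilon$ on $A$. For $q\notin O$ the slice $B^\delta_q$ is empty, and $\tilde F=G(0)=F$. ♠

## 5. Proof of Theorem 1.2.

We now take the noncompact parameter space $\Pi=P\times\mathbb C^N$, with points $q=(p,y)$, and keep the terminology of Section 2.

**Definition 4.** A **radius function** is a continuous function $r\colon\Pi\to(0,\infty)$ with $|r(p,y)-r(p,y')|\le\frac12|y-y'|$. We write
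$$S(r)=\{(q,x)\in\Pi\times\mathbb C^N\colon|x-y|\le r(q)\}.$$

The next proposition takes the place of the induction over complexes and prisms.

**5.1 Proposition.** *Let $r\le r'$ be radius functions which agree outside a compact set, and let $F$ be a family near $S(r)$. For every $\epsilon>0$ there is a family $\tilde F$ near $S(r')$ such that $d(\tilde F,F)<\epsilon$ on $S(r)$, and $\tilde F(q,\cdot)=F(q,\cdot)$ whenever $r(q)=r'(q)$.*

*Proof.* Let $O=\{r<r'\}$, and let $\Pi_0$ be a compact neighborhood of $\overline O$. The set $L=X\cap\bigcup_{q\in\Pi_0}S(r')_q$ is compact. Choose $\eta>0$ such that $\eta\le r/2$ on $\Pi_0$ and every subset of $L$ of diameter at most $2\eta$ lies in a spray set. We can pass from $r$ to $r'$ through finitely many of the radius functions $(1-t)r+tr'$, so we may assume that
$$r'^2-r^2\le\eta^2.$$

Let $\langle\cdot,\cdot\rangle$ be the real inner product on $\mathbb C^N$. For $\tau>0$ and a finite set $\mathcal N$ of unit vectors, let $M(\mathcal N)$ be the set of $(q,x)$ satisfying
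$$|x-y|\le r'(q),\qquad\langle x-y,\nu\rangle\le r(q)+\tau\quad(\nu\in\mathcal N). \tag{5.1}$$
These sets are compact over $\Pi_0$ and agree with $S(r)$ outside $O$. Their intersection over all $\tau$ and $\mathcal N$ is $S(r)$. We can therefore fix $\tau$ and $\mathcal N$ such that $F$ is defined near $M(\mathcal N)$.

Since $M(\emptyset)=S(r')$, it remains to delete the vectors from $\mathcal N$ one at a time. Thus suppose that $F$ is defined near $A=M(\mathcal N)$, let $\nu\in\mathcal N$, and put $M=M(\mathcal N\setminus\{\nu\})$. We must approximate $F$ on $A$ by families near $M$ without changing it outside $O$. Set
$$\lambda=\langle x-y,\nu\rangle-r(q)-\tau,\qquad B=M\cap\{\lambda\ge0\},\qquad C=A\cap B.$$
Then $A=M\cap\{\lambda\le0\}$, and $B$ projects into $O$. Now move the center towards the cap:
$$y_t=y+t\,r(q)\nu,\qquad q_t=(p,y_t),\qquad0\le t\le1.$$
For $(q,x)\in B$ we have
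$$|x-y_1|^2=|x-y|^2-2r\langle x-y,\nu\rangle+r^2\le r'^2-r^2\le\eta^2 .$$
Hence $B$ is small, and $|x-y_1|\le r(q)/2$ on $B$.

Each inequality in (5.1) has the form $g(x-y)\le R(q)$. Here $g$ is convex with $g\le|\cdot|$, and $R\ge r$ is a radius function. Since $x-y_t=(1-t)(x-y)+t(x-y_1)$, for $(q,x)\in C$ we obtain
$$g(x-y_t)\le(1-t)R(q)+\tfrac t2\,r(q)\le R(q)-\tfrac t2\,r(q)\le R(q_t).$$
For $t=1$ the same estimate holds on all of $B$. So $(q_t,x)\in A$ for $(q,x)\in C$, and $(q_1,x)\in A$ for $(q,x)\in B$. This means that
$$F_t(q,x)=F(q_t,x)$$
is a homotopy near $C$ from $F$ to a family $F_1$ defined near $B$.

Apply Theorem 4.1 over $\Pi_0$, taking for $\rho$ the maximum of the functions $g(x-y)-R(q)$ which define $M$. The resulting family equals $F$ over $\Pi_0\setminus O$, so it extends by $F$ to a family near $M$ over all of $\Pi$. ♠

We next construct the family from which the process starts.

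**5.2 Lemma.** *Let $f$ be as in Theorem 1.2. Let $H\subset P\times X$ be an open set on which $f$ is partially holomorphic, and let $Y\subset\Pi$ be a closed set with $Y\cap(P\times X)\subset H$. There is a family $F_0$ on an open set $\mathcal U\subset\Pi\times X$ such that $(p,y,x)\in\mathcal U$ and $F_0(p,y,x)=f(p,x)$ in each of the following cases:*

(i) *$y=x$;*

(ii) *$(p,y)\in Y$ and $(p,x)\in H$.*

*Proof.* The set $\Sigma=(P\times X)\setminus H$ is closed in $\Pi$ and misses $Y$. Choose continuous functions $\chi_j\colon\Pi\to[0,1]$, $j\ge1$, with the following properties.

- Their supports $\Pi_j$ are compact, locally finite and disjoint from $Y$.
- Near each point of $\Sigma$, some $\chi_j$ is identically $1$.
- $f(\Pi_j\cap(P\times X))$ lies in a chart $Z_j\cong U_j\times\mathbb B$, where $\mathbb B$ is a ball and $h$ is the first projection.

By Tietze's theorem, the $\mathbb B$-coordinate of $f$ extends to a continuous map $g_j\colon\Pi_j\to\mathbb B$.

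Start with $\Phi_0(p,y,x)=f(p,x)$ on $\Pi\times X$. Given $\Phi_{j-1}$, delete from its domain the relatively closed set where $q\in\Pi_j$ and $\Phi_{j-1}\notin Z_j$. Define $\Phi_j$ by replacing, for $q\in\Pi_j$, the $\mathbb B$-coordinate $\phi$ of $\Phi_{j-1}$ by
$$(1-\chi_j(q))\,\phi+\chi_j(q)\,g_j(q).$$
Points with $y=x$ or $q\in Y$ stay in the domain and keep their values. The map $\Phi_j$ is continuous. It is partially holomorphic wherever $\Phi_{j-1}$ is, and also over the interior of $\{\chi_j=1\}$.

By local finiteness the sequence stabilizes locally to a map on an open set. This map is partially holomorphic near all points in (i) and (ii). Let $F_0$ be its restriction to the largest open set $\mathcal U$ on which it is partially holomorphic. ♠

*Proof of Theorem 1.2.* Let $P'$ be an open neighborhood of $Q$ over which the sections $f(p,\cdot)$ are holomorphic, and $P''\subset P'$ a closed neighborhood of $Q$. Apply Lemma 5.2 with $H=P'\times X$ and $Y=P''\times\mathbb C^N$. Since $P$ is compact, the set
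$$\mathcal E=\{(y,x)\in\mathbb C^N\times X\colon(p,y,x)\notin\mathcal U\text{ for some }p\}$$
is closed in $\mathbb C^N\times\mathbb C^N$, and it misses the diagonal. Put
$$r_0(y)=\min\bigl\{1,\tfrac13\operatorname{dist}((y,y),\mathcal E)\bigr\},\qquad r_j(y)=\max\bigl\{r_0(y),\,j-\tfrac12|y|\bigr\}.$$
These are radius functions, since $\sqrt2/3<1/2$. The family $F_0$ is defined near $S(r_0)$, and $r_{j+1}=r_j$ for $|y|\ge2j+2$.

Suppose inductively that $F_j$ is a family near $S(r_j)$ which equals $f(p,x)$ for $p$ in an open neighborhood $P_j\subset P'$ of $Q$. Extend it by $f$ to $P_j\times\mathbb C^N\times X$. Choose a continuous function $\chi\colon P\to[0,1]$, supported in $P_j$ and equal to $1$ near $Q$. Then $F_j$ is defined near $S(r)$ for the radius function $r=(1-\chi)r_j+\chi r_{j+1}$.

Proposition 5.1, applied to $r\le r_{j+1}$, gives a family $F_{j+1}$ near $S(r_{j+1})$. It equals $F_j$ for $p$ near $Q$ and for $|y|\ge2j+2$. On $S(r_j)$ it satisfies $d(F_{j+1},F_j)<2^{-j-1}\epsilon_j$, where $\epsilon_j$ is the infimum of $\min\{1,\epsilon(p,x)\}$ over $p\in P$ and $|x|\le2j+2$. (Take $\epsilon_j=1$ if there are no such points.)

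Every compact subset of $\Pi\times X$ lies in $S(r_j)$ for large $j$, and $d$ is complete. Hence $F_j$ converges locally uniformly to a family $F$ on $\Pi\times X$. This gives (a) and (b). At each point $(p,x,x)$ we have $d(F_{j+1},F_j)<2^{-j-1}\epsilon(p,x)$ for every $j$, and $F_0(p,x,x)=f(p,x)$. Summing over $j$ gives (c). This proves Theorem 1.2, and with it Theorem 1.1. ♠

**A remark on approximation.** Suppose that all $f(p,\cdot)$ are also holomorphic in an open neighborhood $V$ of a compact $\mathcal O(X)$-convex set $K$. Scale the embedding so that $|x|\le\frac12$ on $K$. Then adjoin to it a holomorphic map whose norm is at most $\frac12$ on $K$ and exceeds $4$ on the compact set $(X\cap\{|x|\le4\})\setminus V$. In the new embedding, $K\subset\{|x|\le1\}$ and $X\cap\{|x|\le4\}\subset V$.

In the preceding proof add $P\times V$ to $H$ and $P\times\{|y|\le4\}$ to $Y$. Then $r_0(y)=1$ for $|y|\le1$. So for $x\in K$ and $0\le t\le1$ the point $(p,tx,x)$ lies in $S(r_0)$, and $F_0(p,tx,x)=f(p,x)$. Since $F$ can be taken arbitrarily close to $F_0$ on $S(r_0)$, the homotopy constructed in Section 1 from $F$ can be kept arbitrarily close to $f$ on $P\times K$.

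## References.

[F1] F. Forstnerič: The Oka principle for sections of subelliptic submersions. Math. Z. **241** (2002), 527–551.

[F2] F. Forstnerič: *Stein Manifolds and Holomorphic Mappings*, 2nd ed. Springer, Cham, 2017.

[FP1] F. Forstnerič, J. Prezelj: Oka's principle for holomorphic fiber bundles with sprays. Math. Ann. **317** (2000), 117–154.

[FP2] F. Forstnerič, J. Prezelj: Oka's principle for holomorphic submersions with sprays. Math. Ann. **322** (2002), 633–666.

[FP3] F. Forstnerič, J. Prezelj: Extending holomorphic sections from complex subvarieties. Math. Z. **236** (2001), 43–68.

[Gr] H. Grauert: Analytische Faserungen über holomorph-vollständigen Räumen. Math. Ann. **135** (1958), 263–273.

[G1] M. Gromov: *Partial Differential Relations*. Springer, Berlin, 1986.

[G2] M. Gromov: Oka's principle for holomorphic sections of elliptic bundles. J. Amer. Math. Soc. **2** (1989), 851–897.

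[HL] G. Henkin, J. Leiterer: The Oka–Grauert principle without induction over the base dimension. Math. Ann. **311** (1998), 71–93.

[H] L. Hörmander: *An Introduction to Complex Analysis in Several Variables*, 3rd ed. North-Holland, Amsterdam, 1990.

[K] Y. Kusakabe: Elliptic characterization and unification of Oka maps. arXiv:2003.03757.

[KLS] F. Kutzschebauch, F. Lárusson, G. W. Schwarz: Gromov's Oka principle for equivariant maps. arXiv:1912.07129.

[O] K. Oka: Sur les fonctions analytiques de plusieurs variables III. Deuxième problème de Cousin. J. Sci. Hiroshima Univ. **9** (1939), 7–19.

[Si] Y.-T. Siu: Every Stein subvariety admits a Stein neighborhood. Invent. Math. **38** (1976), 89–100.

[St] L. Studer: A homotopy theorem for Oka theory. arXiv:1812.01530.
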